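# Reputation Effects under Unequal Patience

Claude

*Autonomous unpublished manuscript*

I study how patient a player must be to benefit from a reputation when his opponent is long-lived and her actions are observed with noise. Existing results send his discount factor $\delta_1$ to one before her discount factor $\delta_2$. I let them converge together. When the commitment type repeats a finite plan, his lowest equilibrium payoff converges to an explicit function of $\kappa=\lim(1-\delta_2)\log\frac1{1-\delta_1}$. Outside special cases, he secures the commitment payoff if and only if $\kappa$ reaches a positive and finite threshold, so his horizon must be exponential in hers. When the prior is spread over all finite automata, polynomial patience secures his best payoff among those that hold the opponent to her minmax.

## 1 Introduction

Reputations are often built in front of a partner who expects to stay, such as a long-term client or a persistent rival. Theory makes two opposite predictions about these relationships. Celentani, Fudenberg, Levine and Pesendorfer (1996, henceforth CFLP) and Aoyagi (1996) show that when the opponent's actions are noisy, a player secures the payoff of any commitment type that he can imitate. They take $\delta_1\to1$ first and $\delta_2\to1$ afterwards. When $\delta_1=\delta_2$, reputation effects disappear outside special classes of games (Cripps and Thomas 1997, Chan 2000, Atakan and Ekmekci 2015).

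The region between these extremes has remained open. How much more patient must the informed player be? Is it enough that his horizon $1/(1-\delta_1)$ is a large multiple of hers? What can he guarantee when his advantage is too small?

I answer these questions in a repeated game where player 1's actions are observed and player 2's actions generate noisy public signals. Player 1 is either strategic or committed to repeating a finite plan. Theorem 1 computes the limit of his lowest equilibrium payoff along sequences with $\delta_2\to1$ and $(1-\delta_1)/(1-\delta_2)\to0$. The limit depends on the sequence only through
$$\kappa=\lim\,(1-\delta_2)\log\frac1{1-\delta_1}.$$
The conclusion of CFLP holds exactly when $\kappa$ is at least a threshold $\bar\kappa$. Even $1-\delta_1=(1-\delta_2)^{100}$ gives $\kappa=0$. In that case a rare commitment type guarantees no more than it does under perfect monitoring, so the benefit of noise is lost.

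To see the mechanism, consider a product choice game between a supplier (rows) and a client (columns):

| | In | Out |
|---|---|---|
| $H$ | $1,1$ | $-1,0$ |
| $L$ | $2,-1$ | $0,0$ |

The commitment type always plays $H$. Suppose the strategic supplier also plays $H$, but the client often stays out. She is willing to do so if signals that suggest In lower her continuation value. For a while, a lower value can be delivered by having her stay out more often. Once her value approaches her minmax payoff, it can be delivered only by playing $L$, which reveals the supplier's type.

The client therefore learns only when her continuation value hits a floor. That value moves in steps of order $1-\delta_2$ and can be given an upward drift, so the floor is reached at a rate that is exponentially small in $1/(1-\delta_2)$. Reputation pays only if the supplier is willing to wait this long. I identify the best exponent that is compatible with the client's incentives.

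Theorem 2 shows that complex commitment types can substitute for patience. If the prior gives enough weight to every finite automaton, then $1-\delta_1\le(1-\delta_2)^k$ suffices, for a constant $k$. Player 1 then secures his best feasible payoff among those that give player 2 her minmax. In the example this is $3/2$, his highest individually rational payoff.

**Related Literature:** Fudenberg and Levine (1989) establish the commitment payoff theorem for myopic opponents. With a long-lived opponent and perfect monitoring, Schmidt (1993) extends it to games with conflicting interests. Cripps, Schmidt and Thomas (1996) find a weaker, tight bound for other games, and Evans and Thomas (1997) restore a high bound using types with ever longer punishments. Like CFLP and Aoyagi (1996), these papers take $\delta_1\to1$ for fixed $\delta_2$. To my knowledge, no earlier result identifies the relative patience that is necessary and sufficient, or the payoff at intermediate levels. My monitoring structure is the special case of CFLP's that Atakan and Ekmekci (2015) study under equal discounting.

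Slow learning drives the bad equilibria of Cripps and Thomas (1997). Pei (2020), in a model with myopic opponents and limited records, bounds the value of a reputation by the slowest learning that incentive constraints allow. I use the same comparison, but the relevant constraints are the uninformed player's and the rate is exponentially small. My proofs also use the counting argument of Fudenberg and Levine (1989), the entropy bound of Gossner (2011), and Lundberg's exponential martingale from ruin theory (Asmussen and Albrecher 2010). Lemma 3.3 combines the method of Fudenberg, Levine and Maskin (1994) with the intertemporal trade of Lehrer and Pauzner (1999). Sugaya (2015) studies such payoff sets for a fixed ratio of discount rates.

## 2 Baseline Model

In each period $t=0,1,\dots$, player 1 (he) chooses $a\in A$ and player 2 (she) simultaneously chooses $b\in B$. A signal $y\in Y$ is then drawn from $\rho(\cdot|a,b)$. All three sets are finite. Both players observe $a$ and $y$, and only player 2 observes $b$. Player $i$ maximizes the expectation of $r_i\sum_t\delta_i^tu_i(a_t,b_t)$, where $r_i\equiv1-\delta_i$.

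**Assumption 1.** *$\pi\equiv\min_{y,a,b}\rho(y|a,b)>0$. For every $a$, the vectors $\{\rho(\cdot|a,b)\}_{b\in B}$ are linearly independent.*

Let $\underline v_i$ be player $i$'s mixed minmax payoff, and let $\underline\alpha\in\Delta(A)$ minmax player 2. Let $F$ be the convex hull of the stage-game payoffs, and let
$$F^*\equiv\{v\in\operatorname{int}F: v_1>\underline v_1,\ v_2>\underline v_2\}.$$
When $F^*$ is nonempty, write $(v_1^-,\bar v_1)$ for its projection on the first coordinate.

Player 1 is a *commitment type* with probability $\mu\in(0,1)$ and a *strategic type* otherwise. The commitment type divides time into blocks of $N\ge1$ periods. In every block he follows a pure plan $s$, which maps the signals observed so far in that block to $A$. Constant actions correspond to $N=1$, and review strategies to larger $N$.

A *response* $\sigma$ maps the signals observed so far in a block to $B$. Let $\Sigma$ be the finite set of responses. Let $\mathbb E_\sigma$ be the expectation over $Y^N$ under $(s,\sigma)$. Every element of $Y^N$ has probability at least $\pi^N$. Let $U_i(\sigma)$ be player $i$'s expected average payoff in the block, extended linearly to $\Delta(\Sigma)$. A *best response* attains $U_2^*\equiv\max_\sigma U_2(\sigma)$. Myopic best replies show that $U_2^*\ge\underline v_2$.

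**Assumption 2.** *$F^*$ is nonempty. All best responses give player 1 the same payoff $v^*$, and $\underline v_1<v^*<\bar v_1$.*

I call $v^*$ the *commitment payoff*. The last inequality leaves room to reward player 1 for revealing his type.

For $\kappa\in[0,\infty]$, a *$\kappa$-sequence* is a sequence of pairs $(\delta_1,\delta_2)$ with
$$r_2\to0,\qquad r_1/r_2\to0,\qquad r_2\log(1/r_1)\to\kappa.$$
The second requirement is automatic when $\kappa>0$. Limits are taken along the sequence, and constants in $O(\cdot)$ do not depend on the discount factors.

My lower bounds apply to all Nash equilibria. The equilibria I construct are perfect Bayesian equilibria (PBE) in public strategies, in which any departure from $s$ convinces player 2 that player 1 is strategic.

## 3 Reputation under Exponential Patience

Suppose player 2 is promised a value $w$ at the start of a block, and the promise changes by about $r_2z$ at the end, where $z:Y^N\to\mathbb R$. To first order, $\sigma$ is optimal and the promise is kept when
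$$\mathbb E_\sigma z=N\big(w-U_2(\sigma)\big),\qquad \mathbb E_{\sigma'}z\le N\big(w-U_2(\sigma')\big)\ \text{ for all }\sigma'\in\Sigma.\tag{3.1}$$
In this case I say that $(\sigma,z)$ *implements* $w$. For $w<U_2^*$, define
$$\theta(w)\equiv\sup\big\{\theta\ge0:\ \mathbb E_\sigma e^{-\theta z}\le1\text{ for some }(\sigma,z)\text{ that implements }w\big\}.\tag{3.2}$$
This is the largest Lundberg exponent that her incentives permit. It measures how unlikely a decline in her value can be made.

**Lemma 3.1.** *The function $\theta$ is nondecreasing and bounded, and $\theta(w)>0$ if and only if $w>\min_\sigma U_2(\sigma)$.*

All lemmas are proved in Appendix A. The floor on player 2's value is $w_\mu\equiv\mu U_2^*+(1-\mu)\underline v_2$. Define
$$\Phi(w)\equiv\int_{w_\mu}^w\theta(x)\,dx,\qquad w(\kappa)\equiv\max\{w\in[w_\mu,U_2^*]:\Phi(w)\le\kappa\},$$
$$V(\kappa)\equiv\max\Big\{\underline v_1,\ \min\{U_1(\beta):\beta\in\Delta(\Sigma),\ U_2(\beta)\ge w(\kappa)\}\Big\}.$$

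**Theorem 1.** *Suppose Assumptions 1 and 2 hold. Along every $\kappa$-sequence:*

1. *The strategic type's payoffs in any sequence of Nash equilibria have limit inferior at least $V(\kappa)$. This remains true when other commitment types share the probability $1-\mu$ with the strategic type.*
2. *There are PBE in which the strategic type's payoff converges to $V(\kappa)$.*

Player 2's value can be held near $w$ for roughly $e^{\Phi(w)/r_2}$ periods without revealing anything. Player 1's horizon is roughly $e^{\kappa/r_2}$ periods. By imitating the commitment type, he therefore rules out the behavior that gives her less than $w(\kappa)$.

### 3.1 Implications

Let $\bar\kappa\equiv\Phi(U_2^*)$, which is finite by Lemma 3.1.

**Corollary 1.** *Suppose $U_2^*>\underline v_2$ and some response gives player 1 less than $v^*$. Then $\bar\kappa>0$, and his lowest equilibrium payoff converges to $v^*$ if and only if $\kappa\ge\bar\kappa$.*

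*Proof.* That response is not a best response, so $\theta>0$ just below $U_2^*$. Since $w_\mu<U_2^*$, we have $\bar\kappa>0$. If $\kappa\ge\bar\kappa$, only best responses satisfy the constraint in $V(\kappa)$. Otherwise $w(\kappa)<U_2^*$, and the constraint allows a positive weight on that response. ∎

If instead $U_2^*=\underline v_2$, which is Schmidt's case of conflicting interests, then $\bar\kappa=0$ and $r_1/r_2\to0$ suffices.

Next, recall the perfect-monitoring bound of Cripps, Schmidt and Thomas (1996):
$$v^{CST}\equiv\max_{a\in A}\min\{u_1(a,\beta):\beta\in\Delta(B),\ u_2(a,\beta)\ge\underline v_2\}.$$

**Corollary 2.** *For every $N$ and $s$, $\ V(0)\le\max\{\underline v_1,\ \mu v^*+(1-\mu)v^{CST}\}$.*

*Proof.* By Lemma 3.1, the constraint at $\kappa=0$ is equivalent to $U_2(\beta)\ge w_\mu$. It is met by playing a best response with probability $\mu$, and otherwise answering each action $a$ with the minimizer in the definition of $v^{CST}$. ∎

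**Corollary 3.** *Let $N=1$. A garbling of the signal that preserves Assumption 1 weakly increases $V(\kappa)$.*

*Proof.* If $(\sigma,z')$ implements $w$ under the garbled signal $y'$, then $z(y)\equiv\mathbb E[z'(y')|y]$ implements $w$ under the original signal. Jensen's inequality gives $\mathbb E_\sigma e^{-\theta z}\le\mathbb E_\sigma e^{-\theta z'}$. So garbling lowers $\theta$ and raises $w(\kappa)$. ∎

In the product choice game, let the signal misreport the client's action with probability $\nu<1/2$. For $w\in(0,1)$, the optimal pair in (3.2) prescribes Out and makes her indifferent. Hence $\theta(w)$ is the positive root of
$$\theta w=\Lambda\Big(\frac{\theta}{1-2\nu}\Big),\qquad\Lambda(x)\equiv\log(1-\nu+\nu e^x)-\nu x,$$
and $V(\kappa)=\max\{0,2w(\kappa)-1\}$. For $\nu=0.1$ and $\mu$ near zero, numerical integration shows that the supplier is held to his minmax until $\kappa\approx0.97$, and that $\bar\kappa\approx4.7$.

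### 3.2 Proof of Theorem 1: Statement 1

Let $r\equiv(\delta_2^{-N}-1)/N$ and $d\equiv\delta_1^N$, so that $r/r_2\to1$. Let $\hat U(\sigma)=U_2(\sigma)+O(r)$ be player 2's $\delta_2$-weighted average payoff in a block. If her continuation value after the block is $W+rz$, then playing $\sigma$ gives her
$$W+\delta_2^Nr\big[\mathbb E_\sigma z-N(W-\hat U(\sigma))\big].\tag{3.3}$$
Her exact incentive and promise-keeping constraints are therefore (3.1) with $\hat U$ in place of $U_2$.

**Lemma 3.2.** *For every $\sigma$ there is $\zeta^\sigma:Y^N\to\mathbb R$ with $\mathbb E_\sigma\zeta^\sigma=0$ and $\mathbb E_{\sigma'}\zeta^\sigma\le-1$ for all $\sigma'\neq\sigma$. If $(\sigma,z)$ satisfies (3.1) up to an error $\epsilon$, then changing $z$ by $O(\epsilon)$ removes the error. The same holds with $\hat U$ in place of $U_2$.*

I also use summation by parts. For a bounded sequence $L_n$ and any $\tau\le\infty$,
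$$\Big|\sum_{n<\tau}d^n(L_{n+1}-L_n)\Big|\le2\sup_n|L_n|.\tag{3.4}$$

Fix a Nash equilibrium. Player 1 obtains at least $\underline v_1$ from myopic best replies, so it suffices to bound his payoff from playing $s$ forever. Expectations below refer to this deviation. Every public history consistent with $s$ has positive probability in equilibrium.

Player 1's behavior and player 2's belief depend only on the public history. Hence so does her optimal continuation value, which I denote by $W_n$ at the start of block $n$. By Kuhn's theorem, I may suppose that she draws a pure plan at the start of each block. Let $\sigma_n$ be the response it prescribes while player 1 follows $s$.

**Step 1: Approximate Incentives.** Along any path consistent with $s$, consider the probabilities $q_t$ that player 2 assigns to a departure from $s$ in period $t$. We have $\prod_t(1-q_t)\ge\mu$, so $\sum_tq_t\le\log(1/\mu)$.

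Let $p_n$ be the largest such probability over all histories within block $n$ that extend the current one and are consistent with $s$. Each of them is reached with probability at least $\pi^N$. Therefore
$$\mathbb E\sum_np_n\le\pi^{-N}\log(1/\mu).\tag{3.5}$$
Let $z_n\equiv(W_{n+1}-W_n)/r$, viewed as a function of the block's signals. Ignoring departures changes her payoff from any response by $O(p_n)$. Since her plan is optimal, (3.3) implies that $(\sigma_n,z_n)$ implements $W_n$ up to an error
$$\epsilon_n=C(r+p_n/r),$$
for a constant $C$.

**Step 2: The Floor.** Player 2 can repeat a best response until player 1 departs from $s$, and play myopic best replies afterwards. Her posterior on the commitment type is at least $\mu$, so each future block begins without a previous departure with probability at least $\mu$. The first departure affects only one block, whose weight is $O(r)$. Every later period gives her at least $\underline v_2$ in expectation. Hence
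$$W_n\ge w_\mu-O(r).\tag{3.6}$$

**Step 3: Low Values Are Rare.** Let $w_*\equiv\max\{w_\mu,\min_\sigma U_2(\sigma)\}$, so that $w(\kappa)\ge w_*$. Suppose $w(\kappa)>w_*$ and fix $w^\circ\in(w_*,w(\kappa))$. Lemma 3.1 gives $\Phi(w^\circ)<\kappa$. For small $\eta>0$, define $\Psi$ on $\mathbb R$ by $\Psi(w_\mu)=0$ and
$$\Psi'(w)=\eta+\frac1\eta\int_{w+\eta}^{w+2\eta}\theta\big(\min\{x,w^\circ+2\eta\}\big)\,dx.$$
The function $\Psi'$ is bounded, Lipschitz and at least $\eta$. For $w\le w^\circ$ it is at least $\theta(w+\eta)+\eta$. Since $\Psi(w^\circ)\to\Phi(w^\circ)$ as $\eta\to0$, I can fix $\eta$ with $\kappa'\equiv\Psi(w^\circ)<\kappa$.

I claim that there are $c,\bar\epsilon>0$ such that, for small $r$, the conditions $W_n\le w^\circ$ and $\epsilon_n\le\bar\epsilon$ imply
$$\mathbb E_{\sigma_n}\exp\Big(-\frac{\Psi(W_{n+1})-\Psi(W_n)}r\Big)\ge1+c.\tag{3.7}$$
Choose $M$ with $\pi^Ne^{\eta M}\ge2$. If $\min z_n\le-M$, then a single realization makes the left side at least 2.

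Otherwise $z_n$ is uniformly bounded, because it is bounded below, its mean is bounded, and signals have full support. By Lemma 3.2, there is $z'$ within $O(\bar\epsilon)$ of $z_n$ such that $(\sigma_n,z')$ implements $W_n$. Then $(\sigma_n,z'+N\eta)$ implements $W_n+\eta$. Since $\Psi'(W_n)>\theta(W_n+\eta)$, definition (3.2) gives
$$\mathbb E_{\sigma_n}e^{-\Psi'(W_n)z'}>e^{\Psi'(W_n)N\eta}\ge e^{N\eta^2}.$$
The exponent in (3.7) equals $-\Psi'(W_n)z'+O(\bar\epsilon+r)$. The claim follows by taking $\bar\epsilon$ small.

Now let
$$\Gamma(w)\equiv\max\big\{e^{(\Psi(w^\circ)-\Psi(w))/r}-1,\ 0\big\}.$$
By (3.6), $0\le\Gamma(W_n)\le\bar\Gamma$ for some $\bar\Gamma=O(e^{\kappa'/r})$. The conditional expectation of $\Gamma(W_{n+1})-\Gamma(W_n)$ is:

- at least $0$ if $W_n>w^\circ$;
- at least $c$ if $W_n\le w^\circ$ and $\epsilon_n\le\bar\epsilon$, by (3.7);
- at least $-\bar\Gamma$ in all cases.

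By (3.5), the expected number of blocks with $\epsilon_n>\bar\epsilon$ is $O(1/r)$. Summing over $n$ yields
$$\mathbb E\,\#\{n:W_n\le w^\circ\}=O\big(e^{\kappa'/r}/r\big).$$
Since $\kappa'<\kappa$ and $1-d\le Nr_1$, the product of this number and $1-d$ vanishes. Thus
$$\liminf\,(1-d)\,\mathbb E\sum_nd^nW_n\ge w(\kappa).\tag{3.8}$$

**Step 4: Payoffs.** Define $\beta\in\Delta(\Sigma)$ by $\beta(\sigma)\equiv(1-d)\sum_nd^n\Pr(\sigma_n=\sigma)$. Step 1, together with (3.4) and (3.5), gives
$$(1-d)\,\mathbb E\sum_nd^n\big(W_n-U_2(\sigma_n)\big)=O(r_1/r+r)\to0.$$
If $w(\kappa)>w_*$, then (3.8) implies $\liminf U_2(\beta)\ge w(\kappa)$. If $w(\kappa)=w_*$, the same conclusion follows from (3.6) and $U_2(\beta)\ge\min_\sigma U_2(\sigma)$. Player 1's payoff from $s$ is $U_1(\beta)+O(r_1)$, so compactness of $\Delta(\Sigma)$ completes the proof. Nothing in the argument depends on which other types are present. ∎

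### 3.3 Proof of Theorem 1: Statement 2

Two lemmas supply the continuation play. Both apply along every $\kappa$-sequence.

**Lemma 3.3.** *If payoff vectors $K$ converge to a point of $(v_1^-,\bar v_1)\times(\underline v_2,\max u_2)$, then eventually each $K$ is a perfect public equilibrium payoff of the game in which player 1 is known to be strategic.*

**Lemma 3.4.** *Fix $v^H\in(v^*,\bar v_1)$ and $w_0\in\big(w_\mu,\ \mu U_2^*+(1-\mu)\max u_2\big)$. If $W\to w_0$, then eventually the game with prior $\mu$ has a PBE that gives player 2 exactly $W$ and gives the strategic type $v^H+o(1)$.*

I call these *separating equilibria*. By a diagonal argument and Statement 1, it suffices to find, for each $\varepsilon>0$, equilibria with payoffs eventually below $V(\kappa)+\varepsilon$. If $V(\kappa)=v^*$, Lemma 3.4 does this. So assume $V(\kappa)+\varepsilon<v^*$, which implies $w(\kappa)<U_2^*$.

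**Parameters:** Let $G(w)\equiv\min\{U_1(\beta):U_2(\beta)=w\}$. This function is continuous and piecewise linear on $[w(\kappa),U_2^*]$. Its minimum there is at most $V(\kappa)$, and $G(U_2^*)=v^*$. Hence there is $\hat w\in(w(\kappa),U_2^*)$, different from every $U_2(\sigma)$, with
$$V(\kappa)<G(\hat w)<V(\kappa)+\varepsilon.$$
The value $G(\hat w)$ is attained by mixing two responses $\sigma^-$ and $\sigma^+$ with $U_2(\sigma^-)<\hat w<U_2(\sigma^+)$.

Since $G$ takes the value $V(\kappa)$ at some $w\ge w(\kappa)\ge\underline v_2$, a point with first coordinate $V(\kappa)$ lies in the closure of $F^*$. So $v_1^-\le V(\kappa)$. Fix $v^L\in(V(\kappa),G(\hat w))$ and $v^H\in(v^*,\bar v_1)$. Choose $w_1,w_2$ with
$$\max\{w(\kappa),U_2(\sigma^-)\}<w_1<\hat w<w_2<U_2(\sigma^+).$$

We have $\Phi(w_1)>\kappa$ and $\Phi(w_*)=0$. By Lemma 3.1, there are $w_0>w_*$, a partition $w_0=x_0<\dots<x_J=w_1$, and nondecreasing numbers $\theta_j\in(0,\theta(x_j))$ such that
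$$\kappa''\equiv\sum_{j<J}\theta_j(x_{j+1}-x_j)>\kappa.$$
By (3.2), some $(\sigma^j,z^j)$ implements $x_j$ and has $\mathbb E_{\sigma^j}e^{-\theta z^j}\le1$ for some $\theta>\theta_j$. Since $x_j<U_2^*$, the function $z^j$ is not identically zero. Strict convexity in $\theta$ and Jensen's inequality then give
$$\mathbb E_{\sigma^j}e^{-\theta_jz^j}<1,\qquad\mathbb E_{\sigma^j}z^j>0.\tag{3.9}$$

**Equilibrium Strategies:** Play begins in a *pooling phase* with state $W_0=\hat w$. In block $n$, both types follow $s$, player 2 plays $\sigma_n$, and the state moves to $W_{n+1}=W_n+rz_n$, as follows.

| State $W_n$ | $\sigma_n$ | $z_n$ |
|---|---|---|
| $[x_j,x_{j+1})$ | $\sigma^j$ | $z^j+N(W_n-x_j)+O(r)$ |
| $[w_1,\hat w)$ | $\sigma^-$ | $N(W_n-\hat U(\sigma^-))+C\zeta^{\sigma^-}$ |
| $[\hat w,w_2)$ | $\sigma^+$ | $N(W_n-\hat U(\sigma^+))+C\zeta^{\sigma^+}$ |
| $[w_2,\infty)$ | a maximizer of $\hat U$ | $N(W_n-\max\hat U)$ |

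The $O(r)$ term is the correction from Lemma 3.2 and $C$ is a large constant, so every row satisfies (3.1) with $\hat U$ in place of $U_2$. The last row lowers the state, so $W_n\le w_2+O(r)$ and the $z_n$ are uniformly bounded.

Let $\tau$ be the first $n$ with $W_n<w_0$. Then $W_\tau=w_0-O(r)$ and the posterior is still $\mu$. At block $\tau$, play switches to a separating equilibrium that gives player 2 exactly $W_\tau$. If player 1 departs from $s$ before then, play switches to an equilibrium from Lemma 3.3 that gives him $v^L$.

**Incentive Constraints:** By (3.3) and the one-block deviation principle, player 2's value is $W_n$ and $\sigma_n$ is optimal. Full support makes it optimal at every history within the block as well.

For player 1, start from any reachable pooling state and write $\langle X_n\rangle\equiv(1-d)\,\mathbb E\sum_{n<\tau}d^nX_n$. The expected change in the state is $Nr(W_n-\hat U(\sigma_n))$. By (3.9) and the choice of $w_1$ and $w_2$, there is $c>0$ such that this change is at least $cr$ when $W_n<\hat w$, and at most $-cr$ otherwise. So the expected change in $(W_n-\hat w)^2$ is at most $-2cr|W_n-\hat w|+O(r^2)$.

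Applying (3.4) to $(W_n-\hat w)^2$ and to $W_n$ gives, uniformly in the starting state,
$$\langle|W_n-\hat w|\rangle=O(r_1/r+r),\qquad\langle W_n-\hat U(\sigma_n)\rangle=O(r_1/r).$$
Hence responses other than $\sigma^\pm$ have vanishing weight, and $\langle U_2(\sigma_n)-\hat w\rangle\to0$. The payoffs of $\sigma^-$ and $\sigma^+$ lie on a line through $(G(\hat w),\hat w)$, so $\langle U_1(\sigma_n)-G(\hat w)\rangle\to0$. The strategic type's continuation payoff is therefore
$$(1-\mathbb Ed^\tau)\,G(\hat w)+\mathbb Ed^\tau\,v^H+o(1).\tag{3.10}$$
Since $v^H>G(\hat w)$, his payoff at every pooling history, including those within a block, is at least $G(\hat w)-o(1)$. A departure yields at most $v^L+O(r_1)$, which is eventually smaller.

**Speed of Learning:** It remains to show that $\mathbb Ed^\tau\to0$ when $W_0=\hat w$. Let $\Psi$ now be the convex piecewise linear function with $\Psi(w_0)=0$ and slope $\theta_j$ on $[x_j,x_{j+1}]$, extended linearly to $\mathbb R$. Let $\Gamma_n\equiv e^{-\Psi(W_n)/r}$.

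If $W_n\in[x_j,x_{j+1})$, convexity gives $\Gamma_{n+1}\le\Gamma_ne^{-\theta_jz_n}$. Since $z_n\ge z^j-O(r)$, (3.9) implies that the conditional expectation of $\Gamma_{n+1}$ is at most $\Gamma_n$ for small $r$. If $W_n\ge w_1$, then $\Gamma_{n+1}=O(e^{-\kappa''/r})$. Finally, $\Gamma_0\le e^{-\kappa''/r}$ and $\Gamma_\tau\ge1$. Hence
$$\Pr(\tau\le n)\le\mathbb E\,\Gamma_{\min\{n,\tau\}}=O\big((n+1)e^{-\kappa''/r}\big),$$
and
$$\mathbb Ed^\tau=(1-d)\sum_nd^n\Pr(\tau\le n)=O\big(e^{-\kappa''/r}/r_1\big).$$
This vanishes because $\kappa''>\kappa$. By (3.10), the strategic type's payoff converges to $G(\hat w)<V(\kappa)+\varepsilon$. ∎

## 4 Reputation with Many Commitment Types

Exponential patience is needed because a fixed commitment type leaves player 2 a surplus over her minmax that is large relative to $r_2$. Her value then has a long way to fall before anything is revealed. This section shows that a sufficiently diverse prior contains types that leave her almost no surplus.

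A *finite automaton* consists of a finite set of states, an initial state, an action in $A\cup\{\underline\alpha\}$ for each state, and a transition rule that depends on the state and the signal. A prior is *rich* if it gives positive probability to the strategic type and, for some $c_0>0$, gives probability at least $c_0e^{-m^2}$ to every automaton with $m$ states. Rich priors exist because there are only $e^{O(m\log m)}$ such automata. Let
$$v_1^\circ\equiv\max\{v_1:(v_1,\underline v_2)\in F\}.$$

**Theorem 2.** *Suppose Assumption 1 holds and $\min u_2<\underline v_2<\max u_2$. There is a constant $k$, which depends only on $(u_1,u_2,\rho)$, with the following property. For every rich prior and every sequence with $\delta_2\to1$ and $1-\delta_1\le(1-\delta_2)^k$, the strategic type's Nash equilibrium payoffs have limit inferior at least $v_1^\circ$.*

We have $v_1^\circ=\bar v_1$ whenever player 2's individual rationality constraint binds at player 1's favorite individually rational payoff, as in the product choice game and the prisoner's dilemma. In those games, Theorem 2 delivers the full bound of CFLP under polynomial patience.

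The proof is in Appendix B. Player 1 imitates an automaton that keeps player 2's value within $O(r_2\log(1/r_2))$ of her minmax and strictly penalizes each deviation from its recommendation. The distance to the floor is then only logarithmic when measured in steps of size $r_2$. The exponential waiting time of Section 3 becomes a polynomial one.

## 5 Concluding Remarks

Noise in the opponent's actions supports a reputation because every threat against her must eventually be carried out. Theorem 1 measures how long this takes. The delay is exponential in her horizon, and the exponent determines the informed player's guaranteed payoff. Theorem 2 shows that the delay also depends on which commitment types she considers possible.

Some cases are not covered. Statement 2 of Theorem 1 concerns a single commitment type, and both theorems assume that player 1's actions are observed perfectly. I have not optimized the exponent $k$ in Theorem 2. When $\bar v_1>v_1^\circ$, I do not know how much patience a rich prior requires to guarantee $\bar v_1$.

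## Appendix A: Proofs in Section 3

### A.1 Proof of Lemma 3.2

Consider a history within a block at which $s$ prescribes $a$ and $\sigma$ prescribes $b$. By linear independence, some function of the next signal has mean $0$ under $(a,b)$ and mean $-1$ under every $(a,b')$ with $b'\ne b$. Add these functions along the realized path and multiply by $\pi^{-N}$ to obtain $\zeta^\sigma$. Any $\sigma'\neq\sigma$ differs from $\sigma$ at a history that it reaches with probability at least $\pi^N$, so $\mathbb E_{\sigma'}\zeta^\sigma\le-1$.

For the second claim, add to $z$ the function $2\epsilon\zeta^\sigma$ and the constant that restores the equality in (3.1). This constant is at most $\epsilon$ in absolute value, so all the inequalities hold. ∎

### A.2 Proof of Lemma 3.1

Adding $N(w'-w)$ to $z$ turns a pair that implements $w$ into one that implements $w'$. This proves monotonicity.

If $w>U_2(\sigma)$, then for large $C$ the function $z=N(w-U_2(\sigma))+C\zeta^\sigma$ implements $w$ and has positive mean. Hence $\theta(w)>0$.

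Conversely, suppose $(\sigma,z)$ implements $w<U_2^*$ and $\mathbb E_\sigma e^{-\theta z}\le1$ for some $\theta>0$. A best response $\sigma^*$ has $\mathbb E_{\sigma^*}z<0$, so $z$ is not identically zero. Jensen's inequality gives $\mathbb E_\sigma z>0$, that is, $w>U_2(\sigma)$.

In particular, $\sigma$ is not a best response. For $w$ close to $U_2^*$, we therefore have $\max z\ge\mathbb E_\sigma z\ge c$ for a constant $c>0$. Full support and $\mathbb E_{\sigma^*}z<0$ imply $\min z\le-\pi^Nc$. So $\pi^Ne^{\theta\pi^Nc}\le1$, which bounds $\theta$ near $U_2^*$. Monotonicity bounds it everywhere. ∎

### A.3 Proof of Lemma 3.3

**Step 1: A Neighborhood of Each $v\in F^*$.** Call a mixed action profile and a function $g:A\times Y\to\mathbb R^2$ *admissible* if, for each player $i$, every action yields $\mathbb E[u_i-g_i]\le0$ against the opponent's strategy, with equality for the actions that $i$ plays. I show that for every unit vector $n$, some admissible pair has $n\cdot g(a,y)>n\cdot v$ for all $(a,y)$.

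If $n_1n_2\ne0$, let the pure profile $(a^\circ,b^\circ)$ maximize $n\cdot u$. Choose $g_2(a^\circ,\cdot)$ to have mean $u_2(a^\circ,b)$ under each $b$, and set $g_1(a,\cdot)=u_1(a,b^\circ)$ for $a\ne a^\circ$. Define the remaining coordinates by $n\cdot g=n\cdot u(a^\circ,b^\circ)$. This pair is admissible, and the inequality holds because $v$ is interior.

If $n$ is plus or minus the $i$th coordinate vector, use respectively a pure profile that maximizes $u_i$, or a profile in which $i$ is minmaxed and plays a pure best reply. Let $g_i$ be the constant $\max u_i$ or $\underline v_i$. Choose the other coordinate to make the other player indifferent among all actions, using Assumption 1 for player 2 and the observed action for player 1.

By compactness of the unit circle, there are $c>0$ and finitely many admissible pairs such that, for each $n$, one of them has $n\cdot g\ge n\cdot v+3c$.

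Let $h\equiv r_2/\delta_2$ and $\lambda\equiv r_1/(\delta_1h)\le1$. Fix $v'$ with $|v'-v|\le c$, and consider the payoffs $K=v'+(\lambda x_1,x_2)$ with $|x|\le c$. At such a payoff, use the pair for $n=x/|x|$, or any pair if $x=0$, with continuation payoffs
$$K_i'=K_i+\frac{r_i}{\delta_i}\big(K_i-g_i(a,y)\big).$$
Admissibility implies that the profile is enforced and delivers $K$. The continuation payoff corresponds to $x'=x+h(K-g)$. Since $n\cdot(K-g)\le-c$,
$$|x'|^2\le|x|^2-2hc|x|+O(h^2).$$
Considering $|x|\ge c/2$ and $|x|<c/2$ separately shows that $|x'|\le c$ for small $h$, uniformly in $v'$. A bounded set that generates itself in this way consists of perfect public equilibrium payoffs (Abreu, Pearce and Stacchetti 1990, whose argument does not use equal discounting). So eventually every $v'$ within $c$ of $v$ is such a payoff.

**Step 2: The Rectangle.** Let $K\to(k_1,k_2)$, and choose $v=(k_1,v_2)\in F^*$. If $k_2=v_2$, Step 1 applies. If $k_2<v_2$, begin with $T$ periods of $\underline\alpha$ and a pure best reply $b^\circ$, where
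$$\delta_2^T\to\frac{k_2-\underline v_2}{v_2-\underline v_2}.$$
Then continue with the payoffs
$$K_1'=\delta_1^{-T}\Big(K_1-r_1\sum_{t<T}\delta_1^tu_1(a_t,b^\circ)\Big),\qquad K_2'=\delta_2^{-T}\big(K_2-(1-\delta_2^T)\underline v_2\big).$$
Player 1 is indifferent among all actions in these periods. Player 2 plays a myopic best reply and cannot affect her continuation payoff. Since $r_1T=O(r_1/r_2)\to0$, we have $K'\to v$ uniformly, and Step 1 supplies $K'$. If $k_2>v_2$, use a pure profile that maximizes $u_2$ and replace $\underline v_2$ by $\max u_2$. ∎

### A.4 Proof of Lemma 3.4

Since $F^*$ is nonempty, player 1 has at least two actions. In period 0, the strategic type plays some $a'$ that differs from the action of $s$. Play then continues with payoffs $(v^H,K_2)$ from Lemma 3.3.

If player 1 instead plays the action of $s$, player 2 believes that he is committed and responds optimally for as long as he follows $s$. Any departure from $s$ other than $a'$ in period 0 leads to an equilibrium from Lemma 3.3 that gives him a fixed payoff $v'\in(v_1^-,v^H)$. At histories where he is believed to be committed, the strategic type plays optimally given these rules. Player 2 plays optimally in period 0.

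Player 2's payoff is $\mu U_2^*+O(r)+(1-\mu)\delta_2K_2$, where the $O(r)$ term does not depend on $K_2$. Choose $K_2$ to make this equal to $W$. Then $K_2\to(w_0-\mu U_2^*)/(1-\mu)\in(\underline v_2,\max u_2)$, as Lemma 3.3 requires.

For small $r$, every maximizer of $\hat U$ is a best response. So any deviation by the strategic type in period 0 yields at most $\max\{v^*,v'\}+o(1)$, which is less than $v^H+o(1)$. ∎

## Appendix B: Proof of Theorem 2

Normalize $\underline v_2=0$ and let $h\equiv r_2/\delta_2$.

### B.1 The Automaton

Let the pure profiles $(a^1,b^1)$ and $(a^4,b^4)$ minimize and maximize $u_2$. The point $(v_1^\circ,0)$ lies on the boundary of $F$. Hence there are pure profiles $(a^2,b^2)$ and $(a^3,b^3)$, possibly equal, and a number $\xi$, such that
$$u_2(a^2,b^2)\le0\le u_2(a^3,b^3),\qquad u_1(a^j,b^j)=v_1^\circ+\xi u_2(a^j,b^j)\ \text{ for }j=2,3.$$

By Assumption 1, there is $\zeta^j:Y\to\mathbb R$ with mean $0$ under $(a^j,b^j)$ and mean $-1$ under $(a^j,b)$ for $b\ne b^j$. Let $z^j\equiv-u_2(a^j,b^j)+C_j\zeta^j$, with $C_1,C_2,C_3$ large and $C_4>0$ small. Then for some $c>0$, we have $z^4\le-c$ and
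$$u_2(a^j,b)+\mathbb E[z^j|a^j,b]\ \begin{cases}=0&\text{if }b=b^j,\\ \le-c&\text{otherwise.}\end{cases}\tag{B.1}$$
Since $z^1$ has positive mean under $(a^1,b^1)$, there is $\gamma>0$ with $\mathbb E[e^{-\gamma z^1}|a^1,b^1]\le1$. Let
$$Z\equiv2+\max_{j,y}|z^j(y)|,\qquad L\equiv(8/\gamma)\log(1/h).$$

The states are the multiples of $h^2$ in $[Z,L]$, and the initial state is arbitrary. Regions $0,\dots,4$ are
$$[Z,2Z),\quad[2Z,L/4),\quad[L/4,L/2),\quad[L/2,3L/4),\quad[3L/4,L].$$
The automaton plays $\underline\alpha$ in region 0 and $a^j$ in region $j\ge1$. From state $x$ in region $j$, it moves to $(1+h)x+z^j(y)$, rounded down to a multiple of $h^2$, where $z^0\equiv0$.

For small $h$, the increment $\Delta x$ lies in $[h,2Zh]$ in region 0, is at most $Z$ in absolute value everywhere, and is negative in region 4. So the state remains in $[Z,L]$. There are at most $L/h^2$ states, so the automaton's prior probability $\mu_h$ satisfies $\log(1/\mu_h)=O(h^{-5})$.

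Let $W^*(x)$ be player 2's optimal value against the automaton. In region $j$,
$$r_2u_2+\delta_2\,\mathbb E[h(x+\Delta x)]-hx=r_2\big(u_2+\mathbb Ez^j+O(h^2)\big).$$
The maximum over $b$ of $u_2+\mathbb Ez^j$ is zero in every region. The contraction property of the Bellman equation therefore gives $W^*(x)=hx+O(h^2)$.

Let $r_2\ell(x,b)\ge0$ be her loss from playing $b$ once in state $x$ and optimally afterwards. In regions $j\ge1$, (B.1) gives $\ell(x,b)\ge c-O(h)$ for $b\ne b^j$, so $\ell(x,b^j)=0$. In region 0 the transition is deterministic, so $\ell(x,b)=-u_2(\underline\alpha,b)$. Thus there is $c'>0$ such that $\ell$ is always either zero or at least $c'$. I call a period with $\ell>0$ a *mistake*.

Fix a Nash equilibrium and let player 1 imitate the automaton. Expectations below refer to this deviation. Let
$$M\equiv r_1\,\mathbb E\sum_t\delta_1^t\,\mathbf 1\{t\text{ is a mistake}\}.$$

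### B.2 Player 1's Payoff

Define
$$J(x)\equiv\xi x-\frac{D}{L}\Big(x-\frac L2\Big)^2-\frac{D'}he^{-\gamma x}.$$
I show that for large constants $D$ and $D'$, every period without a mistake satisfies
$$u_1+\mathbb E\,\Delta J\ge v_1^\circ-O(1/L).\tag{B.2}$$
In region $j\ge1$, such a period has $\mathbb E\Delta x=-u_2(a^j,b^j)+O(hL)$. In regions 2 to 4, the exponential term of $J$ changes by $O(h)$, because $e^{-\gamma L/4}=h^2$.

- In regions 2 and 3, $u_1+\xi\,\mathbb E\Delta x=v_1^\circ+O(hL)$. The drift points weakly toward $L/2$, up to $O(hL)$, so the quadratic term contributes at least $-O(1/L)$.
- In regions 1 and 4, the drift points toward $L/2$ and is bounded away from zero, while $|x-L/2|\ge L/4$. The quadratic term contributes at least a fixed positive multiple of $D$, less $O(1/L)$. This gives (B.2) for large $D$. In region 1, the exponential term has a nonnegative expected change because $\Delta x\ge z^1$.
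- In region 0, the first two terms change by $O(h)$. The exponential term rises by at least $D'e^{-2\gamma Z}(1-e^{-\gamma h})/h$, which gives (B.2) for large $D'$.

Since $|J|=O(1/h)$, the left side of (B.2) is at least $-O(1/h)$ in a mistake. Summing by parts as in (3.4), player 1's payoff is at least
$$v_1^\circ-O(1/L)-O\big((r_1+M)/h\big).\tag{B.3}$$

### B.3 The Frequency of Mistakes

Let $p_t$ be the total variation distance between player 2's forecast of $a_t$ and the automaton's action. The equilibrium distribution of play is at least $\mu_h$ times the distribution under the automaton. As in Gossner (2011), the chain rule for relative entropy and Pinsker's inequality give $\mathbb E\sum_tp_t^2\le\frac12\log(1/\mu_h)$. By the Cauchy–Schwarz inequality,
$$r_1\,\mathbb E\sum_t\delta_1^tp_t=O\big(h^{-3}\sqrt{r_1}\big).\tag{B.4}$$

Let $W_t$ be player 2's equilibrium value and let $X_t\equiv(W^*(x_t)-W_t)/r_2$. Since $W_t\ge\underline v_2=0$, we have $-O(1/h)\le X_t\le2L$.

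Let $\mathbb E_b$ be the expectation over $(a_t,y_t)$ when player 2 plays $b$ against the automaton. Let $b_t$ be her equilibrium action, and let $b^\circ$ be an action with $\ell(x_t,b^\circ)=0$. Subtracting the Bellman equations for $W^*$ and $W$ yields, for a constant $C$,
$$\delta_2\,\mathbb E_{b^\circ}X_{t+1}\ge X_t-Cp_t/h,\qquad\big|\delta_2\,\mathbb E_{b_t}X_{t+1}-X_t+\ell(x_t,b_t)\big|\le Cp_t/h.\tag{B.5}$$

Let $\pi'>0$ bound from below the probability of every pair $(a,y)$ that can occur in any state, for any $b$. Fix $\lambda>0$ with $\pi'e^{\lambda\pi'c'/2}\ge1$, and let
$$f(X)\equiv e^{\lambda X}-1-\lambda X.$$
This function is convex and nonnegative with $f(0)=0$, so $f(X/\delta_2)\ge f(X)$. On $[-O(1/h),3L]$, both $f$ and $|f'|$ are bounded by a fixed power of $1/h$. I claim that there is $k_1$ such that, for small $h$, we have $f(X_t)\le h^{-k_1}$ and
$$\mathbb E_{b_t}f(X_{t+1})-f(X_t)\ge\lambda c'\,\mathbf 1\{t\text{ is a mistake}\}-h^{-k_1}p_t.\tag{B.6}$$

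If $Cp_t/h>c'/8$, then (B.6) holds for large $k_1$ because $f$ is bounded by a power of $1/h$. So suppose $Cp_t/h\le c'/8$. Without a mistake, (B.6) follows from Jensen's inequality and the second part of (B.5).

With a mistake, (B.5) gives $\mathbb E_{b^\circ}X_{t+1}-\mathbb E_{b_t}X_{t+1}\ge c'/2$. The range of $X_{t+1}$ is then at least $c'/2$, so its maximum exceeds $\mathbb E_{b^\circ}X_{t+1}$ by at least $\pi'c'/2$. By the choice of $\lambda$,
$$\mathbb E_{b_t}e^{\lambda X_{t+1}}\ge e^{\lambda\mathbb E_{b^\circ}X_{t+1}}\ge e^{\lambda X_t/\delta_2}\big(1-O(p_t/h)\big).$$
Moreover, $-\lambda\,\mathbb E_{b_t}X_{t+1}\ge-\lambda X_t/\delta_2+\lambda c'-O(p_t/h)$. Adding these two inequalities and using $f(X_t/\delta_2)\ge f(X_t)$ proves (B.6).

Multiply (B.6) by $r_1\delta_1^t$, take expectations, and sum by parts. With (B.4), this gives
$$M=O\big(h^{-k_1-3}\sqrt{r_1}\big).$$
The number $k_1$ depends only on the stage game and the monitoring structure. Let $k\equiv2k_1+9$. If $r_1\le r_2^k$, then $(r_1+M)/h\to0$, and the bound (B.3) converges to $v_1^\circ$. ∎
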